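\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathcal P}
\newcommand{\RR}{\mathcal R}
\newcommand{\nn}{\mathbf n}
\newcommand{\ee}{\mathbf e}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\diag}{\operatorname{diag}}

\title{Rectangular matrix multiplication from one polynomial splitting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This note gives a short proof of Uzna\'nski's bound on the rectangular
exponents: for $a\ge b\ge c\ge0$, we have $\omega(a,b,c)=a+b$ if
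$c(a+b)\le ab$, and
\[
 \omega(a,b,c)\le\frac{(ab+bc+ca)^2}{4abc}
\]
otherwise. Earlier proofs combine two degenerations of convolution tensors,
one for concavity and one for tripling, with an entropy or power-sum
inequality. We use one block triangular form, obtained by division with
remainder, and a uniform average. The resulting inequality is linear in the
logarithms of three character values, and a weighted sum of these logarithms
telescopes. The proof needs no rescaling limit, no trigonometry, and no tensor
with more than three legs. It works over every field.
\end{abstract}

\section{Introduction}\label{sec:intro}

\noindent\textbf{Disclaimer.} This note was written by an AI model and has
been neither refereed nor machine-checked. The theorem is due to
Uzna\'nski~\cite{uznanski}; the contribution here is its proof.

\medskip
Uzna\'nski extended OpenAI's bound $\omega\le9/4$~\cite{openai} to matrices of
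every shape. Our aim is to reach the same result with fewer constructions and
with almost no analysis.

\paragraph{Complexity convention.}
For fixed reals $a,b,c\ge0$, the exponent $\omega(a,b,c)$ is the infimum of all
$e$ such that $O(n^e)$ arithmetic operations compute the product of an
$\lceil n^a\rceil\times\lceil n^b\rceil$ matrix and an
$\lceil n^b\rceil\times\lceil n^c\rceil$ matrix. The ground field $\FF$ is taken
to be infinite, for instance $\mathbb C$ as in~\cite{uznanski}.
Section~\ref{sec:exponents} covers finite fields as well. When $a=b=0$, read
$\frac{ab}{a+b}$ as $0$.

\begin{theorem}[\cite{uznanski}; over all fields, \cite{abz}]\label{thm:main}
If $a\ge b\ge c\ge0$, then
\[
 \omega(a,b,c)\le
 \begin{cases}
 a+b,&c\le\dfrac{ab}{a+b},\\[8pt]
 \dfrac{a+b+c}{2}
 +\dfrac14\left(\dfrac{ab}{c}+\dfrac{ac}{b}+\dfrac{bc}{a}\right),
 &c>\dfrac{ab}{a+b},
 \end{cases}
\]
with equality in the first case.
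\end{theorem}

The shape $(1,k,1)$ yields the bound $\alpha\ge\frac12$ on the dual exponent.

\begin{corollary}\label{cor:curve}
We have $\omega(1,k,1)=2$ for $0\le k\le\frac12$, and
$\omega(1,k,1)\le1+k+\frac1{4k}$ for $k\ge\frac12$.
\end{corollary}

By Strassen's spectral theorem, it is enough to constrain three numbers
$p_1,p_2,p_3$ attached to an arbitrary tensor character. We show that
\begin{equation}\label{eq:quadratic}
 4(p_1w_2w_3+p_2w_1w_3+p_3w_1w_2)\le(w_1+w_2+w_3)^2
 \qquad(w_1,w_2,w_3\ge0).
\end{equation}
The theorem is the substitution $w=(1/a,1/b,1/c)$.

Three steps lead to \eqref{eq:quadratic}. First, $N$ copies of a convolution
split into $N+2$ smaller convolutions (Lemma~\ref{lem:splitting}). Second, a
splitting bounds a character value from below by an average over the blocks
(Lemma~\ref{lem:average}). Third, these bounds make a potential grow at a
definite rate, which cannot exceed the rate allowed by interpolation
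(Proposition~\ref{prop:quadratic}).

\paragraph{Relation to the preceding analysis.}
The framework comes from~\cite{openai}: evaluate characters on convolutions,
separate blocks that share a leg, and compare the resulting growth with the
rank. That proof uses two polynomial degenerations, which give a concavity
inequality and a tripling inequality. Expositions of the square case
include~\cite{li,dlsw,pass}.

We know of three treatments of the rectangular case, and each uses both
degenerations. Uzna\'nski~\cite{uznanski} adds a replication construction, a
limit to real lengths, six affine offsets, an angular constraint, and
Wolstenholme's inequality. Amanov, van den Berg, and Zuiddam~\cite{abz} work over
every field, using the two degenerations and a power-sum inequality.
Zhou~\cite{zhou} extends the symmetrized square argument to tensors with
arbitrarily many legs and then merges legs. The formulation
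\eqref{eq:quadratic} appears there.

Our proof differs in two places. Lemma~\ref{lem:splitting} does the work of
both degenerations, and the potential in Section~\ref{sec:potential} handles
unequal weights directly on three legs. The smallest case of
Lemma~\ref{lem:splitting} is derived in \cite[Section~1.2.3]{abz} from the two
degenerations, with one extra copy borrowed and returned. The growth factor
$1+2/N$ is known for symmetrized values, as a consequence of concavity and
tripling; see \cite[Section~1.4]{zhou}. We have not seen the general splitting
or this potential elsewhere, although our comparison with papers other
than~\cite{uznanski} rests on their summaries and opening sections.

Lemma~\ref{lem:average} is not new. It is the uniform case of the entropy
inequality of~\cite{openai}, and we prove it in full. Separating blocks with an
auxiliary convolution follows~\cite{abz,lu}. Removing the constant loss by the
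tensor power trick follows Li~\cite{li}, who does so for isomorphic blocks.
Beyond elementary algebra, the only result used without proof over $\mathbb C$
is Strassen's theorem.

\section{Polynomial products and one splitting}\label{sec:splitting}

We write tensors as matrices of linear forms. Division by $t-\xi$ makes the
matrix of a polynomial product triangular. Doing this in many copies, with a
different $\xi$ in each, gives the splitting that drives the proof.

A \emph{tensor} is a trilinear form in three sets of variables
$x^{(1)},x^{(2)},x^{(3)}$, its \emph{legs}. Throughout, $i,j,k$ is an arbitrary
ordering of $1,2,3$. We call $S$ a \emph{restriction} of $T$ if it arises from
$T$ by a linear substitution on each leg. The symbols $\oplus$, $\otimes$, and
$\rank$ denote direct sum, Kronecker product, and tensor rank. The \emph{dot
products} are
\[
 B_i(q)=x^{(i)}\sum_{u=1}^q x^{(j)}_ux^{(k)}_u ,
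\]
and the product of an $m_1\times m_2$ matrix with an $m_2\times m_3$ matrix has
tensor
\begin{equation}\label{eq:mm}
 \langle m_1,m_2,m_3\rangle
 =\sum_{u_1,u_2,u_3}x^{(1)}_{u_2u_3}x^{(2)}_{u_3u_1}x^{(3)}_{u_1u_2}
 \cong B_1(m_1)\otimes B_2(m_2)\otimes B_3(m_3).
\end{equation}
The \emph{convolution} with input lengths $r$ and $s$ is
\[
 C_{ij}(r,s)=\sum_{u=0}^{r-1}\sum_{v=0}^{s-1}x^{(i)}_ux^{(j)}_vx^{(k)}_{u+v}
 =C_{ji}(s,r).
\]
Evaluating and interpolating at $r+s-1$ points shows that its rank is at most
$r+s-1$.

Once leg $i$ is singled out, a tensor $T$ is a matrix of linear forms in
$x^{(i)}$, with rows indexed by leg $k$ and columns by leg $j$. For example,
$T\otimes B_i(N)$ is the block diagonal matrix $\diag(T,\ldots,T)$ with $N$
blocks. We say that $T$ \emph{splits along leg $i$ into} $T_1,\ldots,T_m$ if
multiplying it on the left and right by suitable constant matrices gives
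\[
 \begin{pmatrix}T_1&*&*\\&\ddots&*\\0&&T_m\end{pmatrix}.
\]
The blocks may be rectangular, and the constant matrices need not be
invertible. A splitting can be refined by splitting any of its diagonal blocks.
In particular, if $T$ splits into blocks $T_h$ and $S$ into blocks $S_g$ along
the same leg, then $T\otimes S$ splits into the $T_h\otimes S$, and further into
the $T_h\otimes S_g$.

Let $\PP_s$ be the space of polynomials in $t$ of degree less than $s$. Put
$f=\sum_{u<r}x^{(i)}_ut^u$, and let $A_s(f)$ be the matrix, in monomial bases,
of
\[
 \PP_s\longrightarrow\PP_{r+s-1},\qquad g\longmapsto fg .
\]
Then $C_{ij}(r,s)$ has matrix $A_s(f)$, and $C_{ik}(r,s)$ has matrix
$A_s(f)^{\mathsf T}$.

\begin{lemma}[Division with remainder]\label{lem:division}
For every $\xi\in\FF$ and $s\ge0$, constant changes of bases turn $A_{s+1}(f)$
into
\begin{equation}\label{eq:division}
 \begin{pmatrix}A_s(f)&*\\0&f(\xi)\end{pmatrix}.
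\end{equation}
Consequently, for $s\ge1$, $C_{ij}(r,s)$ splits along leg $i$ into $s$ copies of
the $1\times1$ block $f(\xi)$.
\end{lemma}

\begin{proof}
On both sides use the basis $(t-\xi),\,(t-\xi)t,\,(t-\xi)t^2,\ldots$, followed
by $1$. The identity $f\cdot(t-\xi)g=(t-\xi)\cdot fg$ gives the first $s$
columns. The last column is $f$ itself, whose remainder modulo $t-\xi$ is
$f(\xi)$. For the consequence, apply \eqref{eq:division} $s$ times and delete
the $r-1$ rows of the block $A_0(f)$, which has no columns.
\end{proof}

\begin{lemma}[Splitting $N$ convolutions into $N+2$]\label{lem:splitting}
Let $r,s,s'\ge1$ and $N=r+s+s'-1$. Then $C_{ij}(r,s+1)\otimes B_i(N)$ splits
along leg $i$ into $N+1$ copies of $C_{ij}(r,s)$ and one copy of
$C_{ik}(r,s')$.
\end{lemma}

\begin{proof}
The matrix consists of $N$ diagonal copies of $A_{s+1}(f)$. Choose distinct
$\xi_1,\ldots,\xi_N\in\FF$ and apply \eqref{eq:division} with $\xi_h$ in copy
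$h$. Move the last row and column of every copy to the end. This gives a
splitting into $N$ copies of $A_s(f)$ and the block
\[
 D=\diag\bigl(f(\xi_1),\ldots,f(\xi_N)\bigr).
\]
It remains to split $D$ into $A_s(f)$ and $A_{s'}(f)^{\mathsf T}$.

By the Chinese remainder theorem, $D$ represents multiplication by $f$ on the
ring $\RR=\FF[t]/\prod_h(t-\xi_h)$. Regard $\PP_0\subset\cdots\subset\PP_N=\RR$
as subspaces of this ring. Multiplication by $f$ sends $\PP_s$ into
$\PP_{r+s-1}$. Hence $D$ splits into $A_s(f)$ and the induced map
\begin{equation}\label{eq:quotient}
 \RR/\PP_s\longrightarrow\RR/\PP_{r+s-1}.
\end{equation}

To identify this map we use the classical residue pairing. For $g,g'\in\RR$,
let $[g,g']$ be the coefficient of $t^{N-1}$ in their reduced product. Then
$[t^u,t^v]$ is $0$ for $u+v<N-1$ and $1$ for $u+v=N-1$. So the pairing is
nondegenerate and $\PP_m^\perp=\PP_{N-m}$. Since $[fg,g']=[g,fg']$, the
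transpose of \eqref{eq:quotient} is multiplication by $f$ from
$\PP_{r+s-1}^\perp=\PP_{s'}$ to $\PP_s^\perp=\PP_{r+s'-1}$. This is $A_{s'}(f)$.
None of the bases used depends on $f$.
\end{proof}

For example, take $r=2$ and $s=s'=1$, and let the $\xi_h$ be the complex cube
roots of unity. In the monomial basis, multiplication by $f=f_0+f_1t$ on $\RR$
is the circulant matrix
\[
 \left(\begin{array}{c|cc}f_0&0&f_1\\f_1&f_0&0\\\hline0&f_1&f_0\end{array}\right).
\]
Its diagonal blocks are $A_1(f)$ and, after exchanging two columns,
$A_1(f)^{\mathsf T}$.

\section{Tensor characters and averaging}\label{sec:characters}

We now turn splittings into numerical inequalities. We first recall characters
and Strassen's theorem. We then reuse Lemma~\ref{lem:division} to make the
blocks of a splitting independent.

A \emph{tensor character} $\lambda$ assigns a nonnegative real number to each
tensor. It is additive under $\oplus$, multiplicative under $\otimes$, does not
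increase under restriction, and has value $1$ on $x^{(1)}x^{(2)}x^{(3)}$. It
follows that $1\le\lambda(T)\le\rank(T)$ whenever $T\ne0$.

\begin{theorem}[{Strassen's spectral theorem \cite[Theorem~3.8]{strassen}}]
\label{thm:spectral}
The asymptotic rank $\lim_{d\to\infty}\rank(T^{\otimes d})^{1/d}$ of a nonzero
tensor $T$ equals the maximum of $\lambda(T)$ over all tensor characters
$\lambda$.
\end{theorem}

Fix a character $\lambda$ and put $p_i=\log_2\lambda(B_i(2))\in[0,1]$. The
following facts are standard; Appendix~\ref{app:standard} recalls their proofs.

\begin{lemma}[Dot products and diagonal blocks]\label{lem:standard}
\leavevmode
\begin{enumerate}
\item For every integer $q\ge1$, $\lambda(B_i(q))=q^{p_i}$.
\item If $T$ splits along a leg into $T_1,\ldots,T_m$, then
$\lambda(T)\ge\lambda(\diag(T_1,\ldots,T_m))$.
\end{enumerate}
\end{lemma}

The diagonal blocks still share one leg, so their values cannot simply be
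added. They can, however, be averaged.

\begin{lemma}[Averaging over the blocks]\label{lem:average}
If $T$ splits along leg $i$ into nonzero blocks $T_1,\ldots,T_m$, then
\[
 \log\lambda(T)\ge p_i\log m+\frac1m\sum_{h=1}^m\log\lambda(T_h).
\]
\end{lemma}

\begin{proof}
Let $C=C_{ij}(m,m)$, with matrix $A_m(f)$, and choose distinct
$\xi_1,\ldots,\xi_m\in\FF$. The tensor $T\otimes C$ splits into the blocks
$T_h\otimes C$. By Lemma~\ref{lem:division} with the point $\xi_h$, block $h$
splits further into $m$ copies of $T_h\otimes f(\xi_h)$.

The values $f(\xi_1),\ldots,f(\xi_m)$ are independent linear forms in the $m$
coefficients of $f$. Taking them as new variables, we see that blocks with
different $h$ use disjoint variables on leg $i$ too. The block diagonal part is
therefore the direct sum $\bigoplus_h T_h\otimes B_i(m)$. As
$\lambda(C)\le2m$, Lemma~\ref{lem:standard} gives
\[
 2m\,\lambda(T)\ge m^{p_i}\sum_h\lambda(T_h).
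\]

Apply this inequality to $T^{\otimes d}$, which splits into the $m^d$ blocks
$T_{h_1}\otimes\cdots\otimes T_{h_d}$:
\[
 2m^d\lambda(T)^d\ge m^{dp_i}\Bigl(\sum_h\lambda(T_h)\Bigr)^d .
\]
Taking $d$-th roots and letting $d\to\infty$ gives
$\lambda(T)\ge m^{p_i}\cdot\frac1m\sum_h\lambda(T_h)$. The lemma follows by
AM--GM.
\end{proof}

\section{A potential and the quadratic constraint}\label{sec:potential}

We give each leg a length and follow the three convolutions that these lengths
determine. The preceding sections say how much a convolution gains when one
length increases by one. In a suitably weighted sum, all error terms cancel.

For a triple $\nn=(n_1,n_2,n_3)$ of positive integers, put
\[
 N=n_1+n_2+n_3-1,\qquad L_k(\nn)=\log\lambda\bigl(C_{ij}(n_i,n_j)\bigr).
\]
The order of $i$ and $j$ does not matter here. Note that $L_k$ does not depend
on $n_k$, and that $0\le L_k(\nn)\le\log N$ by the rank bound. Let $\ee_j$ be
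the $j$-th unit vector.

\begin{proposition}[Quadratic constraint]\label{prop:quadratic}
The parameters $p_1,p_2,p_3$ of every character satisfy \eqref{eq:quadratic}.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:average} to the splitting in Lemma~\ref{lem:splitting},
with $(r,s,s')=(n_i,n_j,n_k)$:
\[
 L_k(\nn+\ee_j)+p_i\log N\ge
 p_i\log(N+2)+\frac{(N+1)L_k(\nn)+L_j(\nn)}{N+2}.
\]
Rearranged, this reads
\begin{equation}\label{eq:step}
 L_k(\nn+\ee_j)-L_k(\nn)\ge
 p_i\log\frac{N+2}{N}+\frac{L_j(\nn)-L_k(\nn)}{N+2}.
\end{equation}

By homogeneity we may assume $w_1+w_2+w_3=1$. Set
\[
 Q=p_1w_2w_3+p_2w_1w_3+p_3w_1w_2,\qquad
 \Phi=w_1L_1+w_2L_2+w_3L_3 .
\]
Multiply \eqref{eq:step} by $w_jw_k$ and sum over the six ordered pairs
$j\ne k$. The last term is antisymmetric in $j$ and $k$, so it cancels. On the
left we may also include the pairs $j=k$, which contribute zero. Thus
\[
 \sum_{j=1}^3w_j\bigl(\Phi(\nn+\ee_j)-\Phi(\nn)\bigr)
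 \ge2Q\log\frac{N+2}{N}.
\]
The left side is an average, so one of the three steps $\nn\to\nn+\ee_j$ raises
$\Phi$ by at least $2Q\log\frac{N+2}{N}$.

Start at $\nn=(1,1,1)$, where $N=2$ and $\Phi=0$, and always take such a step.
Each step raises $N$ by one. When $N$ reaches $M$, we have
\[
 \log M\ge\Phi(\nn)\ge2Q\sum_{N=2}^{M-1}\log\frac{N+2}{N}
 =2Q\log\frac{M(M+1)}{6}.
\]
Dividing by $\log M$ and letting $M\to\infty$ gives $4Q\le1$.
\end{proof}

\section{From the quadratic constraint to running times}\label{sec:exponents}

It remains to choose the weights. We first record the usual passage from
characters to algorithms, argued as in \cite[Section~6]{uznanski}.

\begin{lemma}[Exponents from characters]\label{lem:conversion}
Let $h_1,h_2,h_3\ge0$. If $\sum_ih_ip_i\le E$ for every character, then
$\omega(h_1,h_2,h_3)\le E$.
\end{lemma}

\begin{proof}
Fix an integer $q\ge2$ and let
$T=\langle\lceil q^{h_1}\rceil,\lceil q^{h_2}\rceil,\lceil q^{h_3}\rceil\rangle$.
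By \eqref{eq:mm}, every character has
$\lambda(T)\le\prod_i(2q^{h_i})^{p_i}\le8q^E$. By Theorem~\ref{thm:spectral},
there is a $d$ with $R:=\rank(T^{\otimes d})\le(9q^E)^d$.

The tensor $T^{\otimes d}$ is again a matrix product, and each of its three
matrices has at most $R$ entries. Using its rank decomposition recursively to
depth $\ell$ therefore costs $O(\ell R^\ell)$ operations. After padding with
zeros, this handles the dimensions $\lceil n^{h_i}\rceil$ as soon as
$q^{d\ell}\ge n$. For the least such $\ell$, the cost is
$O(n^{E+\log_q9}\log n)$. Now let $q\to\infty$.
\end{proof}

For a finite ground field, use the characters over an infinite extension.
Asymptotic rank is unchanged by field extension
\cite[Theorem~3.10]{strassen}, so the same proof applies.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $a,b,c>0$, put $w=(1/a,1/b,1/c)$ in \eqref{eq:quadratic} and multiply by
$abc/4$:
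\begin{equation}\label{eq:weighted}
 ap_1+bp_2+cp_3\le\frac{abc}{4}\left(\frac1a+\frac1b+\frac1c\right)^2
 =\frac{a+b+c}{2}
 +\frac14\left(\frac{ab}{c}+\frac{ac}{b}+\frac{bc}{a}\right).
\end{equation}
With Lemma~\ref{lem:conversion}, this is the second case.

In the first case we show $ap_1+bp_2+cp_3\le a+b$. If $b=0$, then $c=0$ and this
follows from $p_1\le1$. Otherwise, since $p_3\ge0$, we may increase $c$ to
$\frac{ab}{a+b}$. Then $\frac1c=\frac1a+\frac1b$, and the bound in
\eqref{eq:weighted} equals $ab/c=a+b$. Lemma~\ref{lem:conversion} gives
$\omega(a,b,c)\le a+b$. Equality holds because the product depends on every
entry of the first matrix, and there are at least $n^{a+b}$ of them.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:curve}]
For the shape $(1,k,1)$ with $k>0$, the bound in \eqref{eq:weighted} is
$\frac k4(2+\frac1k)^2=1+k+\frac1{4k}$. At $k=\frac12$ it equals $2$, so
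$p_1+kp_2+p_3\le2$ for all $k\le\frac12$. Apply Lemma~\ref{lem:conversion}. The
$n^2$ output entries give the matching lower bound for $k\le\frac12$.
\end{proof}

The algorithmic applications in \cite[Section~7]{uznanski} use these bounds as
stated, so they carry over unchanged.

\appendix
\section{Dot products and diagonal blocks}\label{app:standard}

The first part of Lemma~\ref{lem:standard} is due to Strassen~\cite{strassen}.
The second is the interpolation argument of Bini~\cite{bini}.

\begin{proof}[Proof of Lemma~\ref{lem:standard}]
The function $q\mapsto\lambda(B_i(q))$ is multiplicative and nondecreasing.
Given $d\ge1$, choose the integer $e$ with $2^e\le q^d<2^{e+1}$. Then both
$\lambda(B_i(q))^d$ and $q^{dp_i}$ lie between $2^{ep_i}$ and $2^{(e+1)p_i}$, so
their ratio is between $\frac12$ and $2$. Letting $d\to\infty$ proves the first
part.

For the second part, take the block triangular matrix and multiply block row
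$h$ by $\varepsilon^{-h}$ and block column $h$ by $\varepsilon^h$, for each $h$.
The result $S(\varepsilon)$ is a restriction of $T$ for every
$\varepsilon\ne0$. It is a polynomial in $\varepsilon$ of degree less than $m$,
with $S(0)=\diag(T_1,\ldots,T_m)$. Hence $S(\varepsilon)^{\otimes d}$ has degree
less than $dm$, and $S(0)^{\otimes d}$ is a linear combination of its values at
$dm$ distinct nonzero points. Such a combination is a restriction of the direct
sum of $dm$ copies of $T^{\otimes d}$. Therefore
$\lambda(S(0))^d\le dm\,\lambda(T)^d$, and we let $d\to\infty$.
\end{proof}

\end{document}
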